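# Universal KZB equations: genus one monodromy for an arbitrary associator

Claude

*Autonomous unpublished manuscript*

**Abstract.** The monodromy of the universal elliptic KZB connection of Calaque, Enriquez and Etingof is a morphism $\Gamma_{1,[n]}\to\mathbf G_n\rtimes S_n$ over $\mathbb C$, built from the KZ associator and from iterated integrals of Eisenstein series. We show that it has a counterpart over $\mathbb Q$. Using the recently announced proof of the Deligne–Drinfeld conjecture, we show that it has a counterpart for every associator, over the field of definition of that associator. This answers a question of these authors. We also show that, once generators attached to cusp forms are adjoined, each of these morphisms lifts to an isomorphism from the relative completion of $\Gamma_{1,[n]}$.

## Introduction

The monodromy of the universal KZ connection is encoded in one series, the associator $\Phi_{KZ}$. Drinfeld ([Dr]) isolated the identities satisfied by this series. He showed that any solution can take its place, and that rational solutions exist.

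In genus 1, Calaque, Enriquez and Etingof ([CEE]) constructed the universal KZB connection, a flat connection with group $\mathbf G_n\rtimes S_n$ on the moduli space $\mathcal M_{1,[n]}$. Its monodromy is encoded in $\Phi_{KZ}$ and a series $\tilde\Theta\in\mathbf G_1(\mathbb C)$ of iterated Eisenstein integrals. The two series are tied by an "elliptic pentagon" identity, which is a de Rham version of the relation 6AS of [HLS]. On the braid subgroup of the mapping class group $\Gamma_{1,[n]}$, any associator can replace $\Phi_{KZ}$. For the whole group, the following question was left open in [CEE, §5.3]: *does every associator over a field $\mathbf k$ have a companion $\Theta\in\mathbf G_1(\mathbf k)$?* We call such a $\Theta$ a modular extension.

The closest results are the following.

- Enriquez ([En]) developed the theory of elliptic associators, let $\mathrm{GRT}_1$ act on $\bar{\mathfrak t}_{1,2}$, and computed the Zariski closure of the modular group acting on this Lie algebra.
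- Hain and Matsumoto ([HM]) showed that the motivic Galois group normalizes this closure. For motivic associators, this produces $\Theta$ in the *image* of $\mathbf G_1$ in the automorphism group of $\bar{\mathfrak t}_{1,2}$. That image is a proper quotient of $\mathbf G_1$, because of Pollack's relations ([Po]).
- Hain ([Ha]) and Brown ([Br]) studied the Hodge theory of a group lying above $\mathbf G_1$, the relative completion of $\mathrm{SL}_2(\mathbb Z)$.

In Section 1, we recall the equations for $\Theta$. In Section 2, we prove a normal form lemma which controls the lifting problem from the image of $\mathbf G_1$ to $\mathbf G_1$.

In Section 3, we show that the associators with a modular extension form an orbit under a graded subgroup of $\mathrm{GRT}_1$, and that this orbit has rational points (Theorem 3.3). The Lie algebra of the subgroup has an indecomposable element of $\mathfrak{grt}_1$ in each odd weight $\geq3$. By the Deligne–Drinfeld conjecture, proved in the preprint [OA], the subgroup is all of $\mathrm{GRT}_1$. Hence the question has a positive answer over every $\mathbb Q$-algebra, and $\Theta$ can be chosen polynomial and equivariant in the associator (Theorem 3.4). This theorem is the only statement which depends on [OA].

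In Section 4, we extend the formality theorem of [CEE] from braid groups to mapping class groups (Theorem 4.2), and we describe all the modular extensions of a given associator (Proposition 4.3).

The construction of $\Theta$ is recursive and involves choices; we do not obtain a closed formula.

## 1. The elliptic pentagon identity

Throughout, $\mathbf k$ is a field of characteristic zero and $R$ is a commutative $\mathbb Q$-algebra. Lie algebras are defined over $\mathbb Q$, hats denote degree completions, and scalars are extended degree by degree. An automorphism is called *unipotent* if it preserves the degree filtration and induces the identity on the associated graded.

### 1.1. The Lie algebra $\mathfrak d$ and the group $\mathbf G_1$

Let $(X,d,\Delta_0)$ be the standard basis $(e,h,f)$ of $\mathfrak{sl}_2$, and let $V_j$ be the irreducible module of highest weight $j$. Set $E:=\bigoplus_{m\geq1}V_{2m}$, with highest weight vectors $\delta_{2m}$. Let $\mathfrak d_+$ be the free Lie algebra on $E$, and set
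$$\mathfrak d:=\mathfrak d_+\rtimes\mathfrak{sl}_2,\qquad \mathbf G_1:=\exp(\hat{\mathfrak d}_+)\rtimes\mathrm{SL}_2 .$$
The Lie algebra $\mathfrak d$ is bigraded, with $X,\Delta_0,\delta_{2m}$ of bidegrees $(1,-1)$, $(-1,1)$, $(2m+1,1)$. The *degree* is the sum of the two entries. As an $\mathfrak{sl}_2$-module, $\mathfrak d_+$ is a sum of copies of the $V_{2m}$, $m\geq0$, and
$$\text{a copy of }V_{2m}\text{ made of brackets of length }r\text{ has degree}\geq 2m+2r.\tag{1}$$

The Lie algebra $L:=\bar{\mathfrak t}_{1,2}$ is free on $x,y$, of bidegrees $(1,0)$, $(0,1)$. Set $t:=-[x,y]$. There is a bigraded action $\iota$ of $\mathfrak d$ on $L$ by derivations killing $t$, with
$$\iota(\Delta_0)x=y,\qquad \iota(X)y=x,\qquad \iota(\delta_{2m})x=(\operatorname{ad}x)^{2m+2}(y).$$
In the notation of [CEE, §4.4], $\iota(\xi)=\operatorname{ad}[\xi]$. We also write $\iota$ for the action of $\mathbf G_1$ on $\hat L$. Set
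$$\mathfrak k:=\operatorname{Ker}\iota\subset\mathfrak d_+,\qquad \mathfrak k':=[\mathfrak d,\mathfrak k].$$
We have $\mathfrak k\subset[\mathfrak d_+,\mathfrak d_+]$. Indeed, $\mathfrak k$ is bigraded and $\mathfrak{sl}_2$-stable, and the part of $\mathfrak d_+$ of bidegree $(2m+1,1)$ is spanned by $\delta_{2m}\notin\mathfrak k$.

### 1.2. Modular extensions of an associator

Let $\Phi_\lambda$ be a $\lambda$-associator over $R$, with $\lambda\in R^\times$. Multiplying elements of bidegree $(p,q)$ by $\lambda^{-p}$ turns the formulas of [CEE, §§5.2–5.3] for $\Phi_\lambda$ into those for the $1$-associator $\Phi_\lambda(\alpha/\lambda,\beta/\lambda)$. We therefore take $\lambda=1$, and denote by $M$ the $\mathbb Q$-scheme of $1$-associators.

Set
$$P:=-\frac{\operatorname{ad}x}{e^{\operatorname{ad}x}-1}(y),\qquad Q:=-P-t,$$
so that $e^xPe^{-x}=-Q$. For $\Phi\in M(R)$, set
$$A_\Phi:=\Phi(P,t)\,e^P\,\Phi(P,t)^{-1},\qquad B_\Phi:=e^{t/2}\,\Phi(Q,t)\,e^x\,\Phi(P,t)^{-1}.$$
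The logarithms of $A_\Phi,B_\Phi$ begin with $-y,x$, so they generate $\hat L$. Finally, set
$$\Psi:=e^N,\qquad N:=-\Delta_0-\sum_{m\geq1}a_{2m}\delta_{2m},\qquad a_{2m}:=-\frac{(2m+1)B_{2m+2}}{(2m+2)!},$$
where the $B_{2m+2}$ are Bernoulli numbers. No $a_{2m}$ is zero.

**Definition 1.1.** A *modular extension* of $\Phi\in M(R)$ is an element $\Theta\in\mathbf G_1(R)$ such that
$$\Theta^4=(\Theta\Psi)^3=(\Theta^2,\Psi)=1,\tag{2}$$
$$\iota(\Theta)\circ\operatorname{Ad}(e^{t/4}):\quad A_\Phi\mapsto B_\Phi^{-1},\qquad B_\Phi\mapsto B_\Phi A_\Phi B_\Phi^{-1}.\tag{3}$$

These are the conditions of [CEE, §5.3]. Relations (2) present $\Gamma:=\mathrm{SL}_2(\mathbb Z)$ in the generators
$$s=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad T=\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
Condition (3) determines $\iota(\Theta)$. A modular extension is thus a morphism $\rho:\Gamma\to\mathbf G_1(R)$ such that $\rho(T)=\Psi$ and $\iota\circ\rho$ is prescribed by $\Phi$. In the basis $(-y,x)$, it lifts the inclusion $\Gamma\subset\mathrm{SL}_2$.

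Recall that $\mathbf G_n=\exp((\bar{\mathfrak t}_{1,n}\rtimes\mathfrak d_+)^\wedge)\rtimes\mathrm{SL}_2$, and that $\overline{\mathrm{PB}}_{1,n}$ is the kernel of $\Gamma_{1,[n]}\to\Gamma\times S_n$. We use three results of [CEE].

**(F1)** (§5.3.) For every $\Phi\in M(\mathbf k)$, the automorphism $\iota(\Psi)\circ\operatorname{Ad}(e^{t/12})$ takes $(A_\Phi,B_\Phi)$ to $(A_\Phi,B_\Phi A_\Phi)$.

**(F2)** (§§4.4–4.5.) The associator $\Phi_+:=\Phi_{KZ}(\alpha/2\pi\mathrm i,\beta/2\pi\mathrm i)$ has a modular extension over $\mathbb C$, namely the rescaled $\tilde\Theta$. The elements $\tilde A,\tilde B$ used there differ from ours by rescaling and by a common conjugation by an element of $\exp(\mathbb Ct)$, which does not affect (3).

**(F3)** (§§5.1–5.3.) A modular extension $\rho$ of $\Phi\in M(\mathbf k)$ gives, by explicit formulas, morphisms $\gamma_n:\Gamma_{1,[n]}\to\mathbf G_n(\mathbf k)\rtimes S_n$. They lift $\rho\times\mathrm{id}:\Gamma\times S_n\to\mathbf G_1(\mathbf k)\times S_n$, and they identify the Malcev completion of $\overline{\mathrm{PB}}_{1,n}$ with $\exp(\hat{\bar{\mathfrak t}}_{1,n})$.

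### 1.3. Reminders on relative completions

Let $U$ be a prounipotent group with an action of $\mathrm{SL}_2$. We call a morphism $\rho:\Gamma\to(U\rtimes\mathrm{SL}_2)(\mathbf k)$ *admissible* if it lifts the inclusion of $\Gamma$. It induces maps
$$\rho_j^*:\operatorname{Hom}_{\mathrm{SL}_2}(U^{ab},V_j)\to H^1(\Gamma,V_j).$$
The following facts are standard (see [Ha]).

**(R1)** The group $\Gamma$ is virtually free and has finite abelianization. So an admissible morphism lifts along any equivariant surjection $U'\to U$ of prounipotent groups. The lift is unique if the kernel is central in $U'\rtimes\mathrm{SL}_2$.

**(R2)** An admissible $\rho$ extends uniquely to the completion $\mathcal G$ of $\Gamma$ relative to $\mathrm{SL}_2$, and for $\Gamma\to\mathcal G(\mathbf k)$ the maps $\rho_j^*$ are bijective. Hence $\rho$ has Zariski dense image if all the $\rho_j^*$ are injective. If they are bijective and $U$ is free prounipotent, then $\mathcal G\to U\rtimes\mathrm{SL}_2$ is an isomorphism.

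**(R3)** (Eichler–Shimura.) We have $H^1(\Gamma,V_j)=0$ if $j$ is odd or zero. For $m\geq1$, the kernel $H^1_{par}(\Gamma,V_{2m})$ of restriction to $\langle T\rangle$ has codimension $1$ and dimension $2\nu_m$. Here $\nu_m$ is the dimension of the space of cusp forms of weight $2m+2$.

**Lemma 1.2.** *Let $\rho:\Gamma\to\mathbf G_1(\mathbf k)$ be admissible, with $\rho(T)=\Psi$. Then the class in $H^1(\Gamma,V_{2m})$ given by the projection $E\to V_{2m}$ is not parabolic. In particular, $\rho$ has Zariski dense image.*

*Proof.* If this class were parabolic, $-\Delta_0-a_{2m}\delta_{2m}$ would be $V_{2m}$-conjugate to $-\Delta_0$ in $V_{2m}\rtimes\mathfrak{sl}_2$. This would give $\delta_{2m}\in[\Delta_0,V_{2m}]$, which is false for a highest weight vector. Density follows from (R2). $\square$

## 2. Automorphisms of $\hat{\mathfrak d}$

### 2.1. A normal form for the monodromy at the cusp

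**Lemma 2.1.** *Let $\varepsilon\in\hat{\mathfrak k}'$ be defined over $\mathbf k$. There is a unipotent automorphism $h$ of $\hat{\mathfrak d}$ over $\mathbf k$ such that $\iota\circ h=\iota$ and $h(N+\varepsilon)=N$.*

*Proof.* Set $\mathfrak k_1:=\mathfrak k$, $\mathfrak k_{j+1}:=[\mathfrak d_+,\mathfrak k_j]$ and $W_j:=\mathfrak k_j/\mathfrak k_{j+1}$. Suppose that $\varepsilon\in\hat{\mathfrak k}_j$. We use three kinds of automorphisms. Each is unipotent and is the identity modulo $\hat{\mathfrak k}$. We give its effect on $N+\varepsilon$ modulo $\hat{\mathfrak k}_{j+1}$.

(a) For $v\in\hat{\mathfrak k}_j$, the automorphism $\exp(\operatorname{ad}v)$ adds $[\Delta_0,v]$.

(b) Let $w_m\in\hat{\mathfrak k}_j$ be highest weight vectors of weight $2m$, for $m\geq1$. The automorphism fixing $\mathfrak{sl}_2$ and taking $\delta_{2m}$ to $\delta_{2m}+w_m$ is unipotent by (1). It adds $-\sum_m a_{2m}w_m$. Indeed, it moves $\varepsilon$ only by an element of $\hat{\mathfrak k}_{j+1}$, since $\varepsilon$ is a sum of brackets of length $\geq2$.

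(c) Let $j\geq2$, and let $v\in\hat{\mathfrak k}_{j-1}$ satisfy $[\Delta_0,v]=0$. Then $\exp(\operatorname{ad}v)$ adds $[v,N]=\sum_m a_{2m}[\delta_{2m},v]\in\hat{\mathfrak k}_j$.

The module $W_j$ is the direct sum of $[\Delta_0,W_j]$, of the span of the highest weight vectors of weights $2,4,\dots$, and of $W_j^{\mathfrak{sl}_2}$. Moves (a) and (b) remove the first two components of $\varepsilon$ and do not change the third.

If $j=1$, the third component is zero, because $\mathfrak k'=[\mathfrak{sl}_2,\mathfrak k]+\mathfrak k_2$.

If $j\geq2$, the bracket $E\otimes W_{j-1}\to W_j$ is surjective, hence surjective on invariants. The invariants of $V_{2m}\otimes W_{j-1}$ are the invariant components of the tensors $\delta_{2m}\otimes v$, where $v$ is a lowest weight vector of weight $-2m$. For such a $v$, the tensors $\delta_{2m'}\otimes v$ with $m'\neq m$ have no invariant component, as their weight is not zero. Lift $v$ to a lowest weight vector of $\mathfrak k_{j-1}$. Since $a_{2m}\neq0$, move (c) can remove the third component of $\varepsilon$. By (1), the vectors needed for its part of degree $D$ have degree $\geq D/2$, so their sum converges.

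Applying (c) (when $j\ge2$), then (a) and (b), we replace $\varepsilon$ by an element of $\hat{\mathfrak k}_{j+1}$. For $j\geq 2$, the automorphism used at step $j$ is the identity modulo $\hat{\mathfrak k}_{j-1}$. The infinite composition therefore converges, and it is the required $h$. $\square$

### 2.2. Lifting and descent

**Lemma 2.2.** *Every unipotent automorphism of $\hat{\mathfrak d}$ integrates to an automorphism of $\mathbf G_1$. Every unipotent automorphism of $\hat{\mathfrak d}/\hat{\mathfrak k}$ lifts to a unipotent automorphism of $\hat{\mathfrak d}$.*

*Proof.* Whitehead's lemma, applied degree by degree, writes either automorphism as $\exp(\operatorname{ad}u)\circ h_0$, where $u$ has positive degree and $h_0$ fixes $\mathfrak{sl}_2$. This gives the first statement.

For the second, $h_0(\delta_{2m})-\delta_{2m}$ is a highest weight vector of weight $2m$, with terms of degree $>2m+2$. Lift it to a vector of $\hat{\mathfrak d}_+$ with the same properties. As $\mathfrak d_+$ is free on $E$, this defines a lift of $h_0$. It remains to lift $u$. $\square$

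**Lemma 2.3.** *If $\rho,\rho':\Gamma\to\mathbf G_1(\mathbf k)$ are admissible and $\iota\circ\rho=\iota\circ\rho'$, then $\log\rho(T)\equiv\log\rho'(T)$ modulo $\hat{\mathfrak k}'$.*

*Proof.* The group $\mathbf G_1/\exp(\hat{\mathfrak k}')$ is a central extension of $\iota(\mathbf G_1)=\mathbf G_1/\exp(\hat{\mathfrak k})$. By (R1), $\rho$ and $\rho'$ agree in it. $\square$

**Proposition 2.4.** *If $\Phi\in M(\mathbf k)$ has a modular extension over a field containing $\mathbf k$, then it has one over $\mathbf k$.*

*Proof.* Let $\rho'$ be the given extension. By (3), $\iota\circ\rho'$ is defined over $\mathbf k$. By (R1), it lifts to an admissible $\rho:\Gamma\to\mathbf G_1(\mathbf k)$. By Lemma 2.3, $\log\rho(T)=N+\varepsilon$ with $\varepsilon\in\hat{\mathfrak k}'$. If $h$ is as in Lemma 2.1, then $h\circ\rho$ is a modular extension of $\Phi$. $\square$

## 3. Construction of modular extensions

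### 3.1. The action of $\mathrm{GRT}_1$ on $\hat L$

We recall from [Dr, §5] that $M(\mathbb Q)\neq\emptyset$ and that $M$ is a torsor under the prounipotent group $\mathrm{GRT}_1$, which acts by
$$(g*\Phi)(\alpha,\beta)=\Phi\big(g(\alpha,\beta)\,\alpha\,g(\alpha,\beta)^{-1},\beta\big)\,g(\alpha,\beta).$$
We choose the group law making this a left action. The elements of $\mathrm{GRT}_1$ are group-like series without linear terms, and they satisfy
$$g(\alpha,\beta)\,\alpha\,g(\alpha,\beta)^{-1}+\beta+g(\gamma,\beta)\,\gamma\,g(\gamma,\beta)^{-1}=0\quad\text{if }\alpha+\beta+\gamma=0.\tag{4}$$

The Lie algebra $\hat L$ is topologically free on $x,P$. Define a unipotent automorphism $g_{ell}$ of it by
$$P\mapsto g(P,t)\,P\,g(P,t)^{-1},\qquad e^x\mapsto g(Q,t)\,e^x\,g(P,t)^{-1}.$$
The next lemma is due to Enriquez ([En]); we include the short proof.

**Lemma 3.1.** *The automorphism $g_{ell}$ fixes $t$ and takes $(A_\Phi,B_\Phi)$ to $(A_{g*\Phi},B_{g*\Phi})$. The map $g\mapsto g_{ell}$ is a group morphism.*

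*Proof.* Since $Q=-e^xPe^{-x}$, we have $g_{ell}(Q)=g(Q,t)\,Q\,g(Q,t)^{-1}$. So $t=-P-Q$ is fixed, by (4). Substitution in the definitions of $A_\Phi,B_\Phi$ gives the second claim. The last claim follows because $\log A_\Phi,\log B_\Phi$ generate $\hat L$. $\square$

### 3.2. The group $\mathrm{GRT}'$

Let $\widetilde{\mathrm{GRT}}$ be the prounipotent $\mathbb Q$-group of pairs $(g,h)$, where $g\in\mathrm{GRT}_1$ and $h$ is a unipotent automorphism of $\hat{\mathfrak d}$, such that
$$h(N)=N,\qquad \iota\circ h=\operatorname{Ad}(g_{ell})\circ\iota.\tag{5}$$
Let $\mathrm{GRT}'$ be its image in $\mathrm{GRT}_1$, with Lie algebra $\mathfrak{grt}'$. As a surjection of prounipotent groups, $\widetilde{\mathrm{GRT}}\to\mathrm{GRT}'$ is surjective on $R$-points.

Let $r_\mu$ multiply the elements of bidegree $(p,q)$ of $L$ and $\mathfrak d$ by $\mu^q$. It fixes $x$ and multiplies $P,Q,t,N$ by $\mu$. So $\widetilde{\mathrm{GRT}}$ is stable under
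$$(g,h)\mapsto\big(g(\mu\alpha,\mu\beta),\,r_\mu h r_\mu^{-1}\big).\tag{6}$$
In particular, $\mathfrak{grt}'$ is graded by the weight.

**Proposition 3.2.** *Let $\Theta$ be a modular extension of $\Phi\in M(R)$.*

*(i) If $(g,h)\in\widetilde{\mathrm{GRT}}(R)$, then $h(\Theta)$ is a modular extension of $g*\Phi$.*

*(ii) If $R=\mathbf k$, $g\in\mathrm{GRT}_1(\mathbf k)$ and $g*\Phi$ has a modular extension over $\mathbf k$, then $g\in\mathrm{GRT}'(\mathbf k)$.*

*Proof.* (i) Relations (2) are preserved because $h(\Psi)=\Psi$. Condition (3) follows from (5) and Lemma 3.1.

(ii) Let $\rho,\rho'$ be modular extensions of $\Phi$ and $g*\Phi$. By (3), (F1) and Lemma 3.1,
$$\iota\circ\rho'=\operatorname{Ad}(g_{ell})\circ\iota\circ\rho .$$
By Lemma 1.2, both $\iota\circ\rho$ and $\iota\circ\rho'$ have dense image in $\iota(\mathbf G_1)$. So $g_{ell}$ normalizes this group, and induces a unipotent automorphism of $\hat{\mathfrak d}/\hat{\mathfrak k}$. Let $h_1$ be a lift of it, as in Lemma 2.2.

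Lemma 2.3, applied to $h_1\circ\rho$ and $\rho'$, gives $h_1(N)\in N+\hat{\mathfrak k}'$. Lemma 2.1 then gives $h_2$ with $\iota\circ h_2=\iota$ and $h_2h_1(N)=N$. Thus $(g,h_2h_1)\in\widetilde{\mathrm{GRT}}(\mathbf k)$. $\square$

### 3.3. Rational solutions

For $n\geq2$, let $\kappa_n(f)$ be the coefficient of $\alpha^{n-1}\beta$ in a series $f$. Since $\Phi(\alpha,0)=g(\alpha,0)=1$, we have
$$\kappa_n(g*\Phi)=\kappa_n(g)+\kappa_n(\Phi).$$
So $\kappa_n$ is a character of $\mathrm{GRT}_1$. Its differential, also written $\kappa_n$, vanishes on $[\mathfrak{grt}_1,\mathfrak{grt}_1]$.

**Theorem 3.3.** *(i) There is $\Phi_0\in M(\mathbb Q)$ with a modular extension $\Theta_0\in\mathbf G_1(\mathbb Q)$.*

*(ii) For every $\mathbf k$, the elements of $M(\mathbf k)$ having a modular extension over $\mathbf k$ form the orbit $\mathrm{GRT}'(\mathbf k)*\Phi_0$.*

*(iii) For each odd $n\geq3$, the Lie algebra $\mathfrak{grt}'$ contains an element $\sigma_n$ of weight $n$ with $\kappa_n(\sigma_n)\neq0$.*

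*Proof.* Let $M'\subset M(\mathbb C)$ be the set of associators having a modular extension over $\mathbb C$. By (F2) and Proposition 3.2, $M'=\mathrm{GRT}'(\mathbb C)*\Phi_+$. Equations (2) and (3) are defined over $\mathbb Q$, so $M'$ is stable under all field automorphisms of $\mathbb C$.

Choose $\Phi_1\in M(\mathbb Q)$ and a rational graded complement $\mathfrak y$ of $\mathfrak{grt}'$ in $\mathfrak{grt}_1$. By induction on the weight, each element of $\mathrm{GRT}_1(\mathbb C)$ is uniquely a product $g'\exp(\eta)$, with $g'\in\mathrm{GRT}'(\mathbb C)$ and $\eta\in\hat{\mathfrak y}(\mathbb C)$. So $M'$ meets $\exp(\hat{\mathfrak y}(\mathbb C))*\Phi_1$ in exactly one point $\Phi_0$. This point is fixed by all automorphisms of $\mathbb C$, hence is rational. Proposition 2.4 now gives (i), and Proposition 3.2 gives (ii).

For (iii), we follow Drinfeld's construction of elements of $\mathfrak{grt}_1$ ([Dr, §6]). The complex conjugate of $\Phi_+$ lies in $M'$, so it equals $g*\Phi_+$ for some $g\in\mathrm{GRT}'(\mathbb C)$. As $\kappa_n(\Phi_+)=-\zeta(n)/(2\pi\mathrm i)^n$, we get
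$$\kappa_n(g)=2\zeta(n)/(2\pi\mathrm i)^n\neq0\qquad\text{for odd }n\geq3.$$
So $\kappa_n$ does not vanish on $\mathfrak{grt}'$. Since $\mathfrak{grt}'$ is rational and graded, this proves (iii). $\square$

### 3.4. Arbitrary associators

We now use the main theorem of [OA]: *the graded Lie algebra $\mathfrak{grt}_1$ over $\mathbb Q$ is free, with one generator in each odd weight $\geq3$.*

**Theorem 3.4.** *Every associator over a $\mathbb Q$-algebra $R$ has a modular extension over $R$. More precisely, there exist:*

*(i) an action of $\mathrm{GRT}_1$ on $\mathbf G_1$, defined over $\mathbb Q$, which fixes $\Psi$ and lifts $g\mapsto\operatorname{Ad}(g_{ell})$;*

*(ii) a $\mathrm{GRT}_1$-equivariant morphism of $\mathbb Q$-schemes $M\to\mathbf G_1$, $\Phi\mapsto\Theta(\Phi)$, such that $\Theta(\Phi)$ is a modular extension of $\Phi$.*

*Hence each $\Phi\in M(\mathbf k)$ gives morphisms $\gamma_n:\Gamma_{1,[n]}\to\mathbf G_n(\mathbf k)\rtimes S_n$ for all $n$.*

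*Proof.* The elements $\sigma_n$ of Theorem 3.3 are nonzero in the abelianization of $\mathfrak{grt}_1$. By [OA], they therefore generate $\mathfrak{grt}_1$ freely.

By (6), $\sigma_n$ lifts to an element $(\sigma_n,D_n)$ of the Lie algebra of $\widetilde{\mathrm{GRT}}$ in which $D_n$ raises the second degree by $n$. The image of such a derivation lies in degrees $\geq n-1$. So $\sigma_n\mapsto(\sigma_n,D_n)$ extends to a continuous morphism of Lie algebras. It integrates to a section $g\mapsto(g,h_g)$ of $\widetilde{\mathrm{GRT}}\to\mathrm{GRT}_1$, which proves (i).

Set $\Theta(g*\Phi_0):=h_g(\Theta_0)$. Then (ii) follows from Proposition 3.2(i), and the last claim from (F3). $\square$

## 4. Formality of the mapping class groups $\Gamma_{1,[n]}$

### 4.1. The Lie algebra $\mathfrak d^\sharp$

For $m\geq1$ and $1\leq a\leq\nu_m$, take two copies of $V_{2m}$ in degree $2m+2$, with highest weight vectors $c_{m,a},c'_{m,a}$. Write the sum of all these copies as $C=\bigoplus_mV_{2m}\otimes H_m$, where $\dim H_m=2\nu_m$.

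Let $\mathfrak d_+^\sharp$ be the free Lie algebra on $E\oplus C$; it again satisfies (1). Set $\mathfrak d^\sharp:=\mathfrak d_+^\sharp\rtimes\mathfrak{sl}_2$, and let $\pi:\mathfrak d^\sharp\to\mathfrak d$ be the projection killing $C$. Set
$$\mathbf G_1^\sharp:=\exp(\hat{\mathfrak d}{}_+^\sharp)\rtimes\mathrm{SL}_2,\qquad \mathbf G_n^\sharp:=\mathbf G_n\times_{\mathbf G_1}\mathbf G_1^\sharp,$$
$$\varpi:=\sum_{m,a}\sum_{i=0}^{2m}(-1)^i\big[(\operatorname{ad}\Delta_0)^ic_{m,a},\,(\operatorname{ad}\Delta_0)^{2m-i}c'_{m,a}\big],\qquad\Psi^\sharp:=e^{N+\varpi}.$$

The invariant form on $V_{2m}$ is symmetric, so $(\Lambda^2C)^{\mathfrak{sl}_2}=\bigoplus_m\Lambda^2H_m$. The element $\varpi$ is invariant, and its component in each $\Lambda^2H_m$ is nondegenerate. A quadratic term of this kind, given by Petersson products, occurs in [Br].

**Proposition 4.1.** *Every modular extension $\rho$ over $\mathbf k$ lifts to a morphism $\rho^\sharp:\Gamma\to\mathbf G_1^\sharp(\mathbf k)$ which takes $T$ to $\Psi^\sharp$ and induces an isomorphism $\mathcal G\simeq\mathbf G_1^\sharp$.*

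*Proof.* Let $\mathfrak c_j\subset\mathfrak d^\sharp_+$ be the span of the brackets of length $\geq j$ containing a letter from $C$. Then $\mathfrak c_1=\operatorname{Ker}\pi$ and $\mathfrak c_{j+1}=[\mathfrak d^\sharp_+,\mathfrak c_j]$.

*Step 1: a first lift.* For each $m$, choose cocycles vanishing at $T$ whose classes form a basis of $H^1_{par}(\Gamma,V_{2m})$. Together with $\rho$, they define a morphism from $\Gamma$ to $\hat C\rtimes\mathbf G_1=\mathbf G_1^\sharp/\exp(\hat{\mathfrak c}_2)$. Lift it to $\rho^\sharp$, using (R1). By Lemma 1.2, (R3) and (R2), $\rho^\sharp$ induces an isomorphism $\mathcal G\simeq\mathbf G_1^\sharp$. Moreover,
$$\log\rho^\sharp(T)=N+\varepsilon,\qquad\varepsilon\in\hat{\mathfrak c}_2 .$$

We now compose $\rho^\sharp$ with automorphisms of $\mathbf G_1^\sharp$ which commute with the projection to $\mathbf G_1$. The moves (a), (b), (c) of Lemma 2.1 make sense for $j\geq2$, with $\mathfrak c_j$ in place of $\mathfrak k_j$, and have the same effect. We have $\mathfrak c_2/\mathfrak c_3=(E\otimes C)\oplus\Lambda^2C$. So these moves reduce us to the case
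$$\varepsilon\equiv\varpi_0\pmod{\hat{\mathfrak c}_3},\qquad\varpi_0\in\prod_m\Lambda^2H_m .$$

*Step 2: $\varpi_0$ is nondegenerate.* Suppose that a nonzero $p\in H_m^*$ lies in its kernel. Let $V:=V_{2m}\oplus\mathbf k$ as an $\mathfrak{sl}_2$-module. Let $V_{2m}\otimes H_m$ act on $V$ by maps $V_{2m}\to\mathbf k$, using $p$ and the invariant form, and let the other generators of $\mathfrak d_+^\sharp$ act by zero. This makes $V$ a $\mathbf G_1^\sharp$-module with zero coinvariants. By density, its $\Gamma$-coinvariants vanish too.

The group $\Gamma/\{\pm1\}$ is the free product of the finite groups generated by $s$ and $u:=sT$. So the values $f(s)\in(s-1)V$ and $f(u)\in(u-1)V$ of a cocycle $f:\Gamma\to V$ can be chosen freely. Now
$$s\,f(T)=f(u)-f(s),\qquad (s-1)V+(u-1)V=V.$$
Thus $f(T)$ takes all values in $V$.

Since $\mathbf G_1^\sharp\simeq\mathcal G$, each $f$ comes from a continuous cocycle $F:\hat{\mathfrak d}{}^\sharp\to V$, and
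$$f(T)=\frac{e^{N+\varepsilon}-1}{N+\varepsilon}\,F(N+\varepsilon).$$
The operator on the right is invertible, so $F(N+\varepsilon)$ also takes all values in $V$.

On the other hand, $F$ is the sum of a coboundary and of a cocycle $F_0$ which vanishes on $\mathfrak{sl}_2$, and is therefore equivariant. The element $N+\varepsilon$ acts on $V$ as $-\Delta_0$, so the value of a coboundary on it lies in $V_{2m}$. The cocycle $F_0$ maps $E\oplus C$ to $V_{2m}$ and kills the brackets of length $\geq3$. Its restriction to $V_{2m}\otimes H_m$ is given by some $q\in H_m^*$, and $F_0(\varpi_0)$ is a multiple of $\varpi_0(p,q)=0$. Hence $F(N+\varepsilon)\in V_{2m}$ for every $F$, a contradiction.

After a change of basis in each $H_m$, we may therefore assume that $\varpi_0=\varpi$.

*Step 3: higher terms.* Suppose that $\log\rho^\sharp(T)\equiv N+\varpi$ modulo $\hat{\mathfrak c}_j$, where $j\geq3$. We add a fourth move, like the one used to construct symplectic expansions in [Ma].

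(d) Let $\phi:C\to\hat{\mathfrak c}_{j-1}$ be equivariant. The automorphism fixing $\mathfrak d$ and taking $c\in C$ to $c+\phi(c)$ is unipotent by (1). Modulo $\hat{\mathfrak c}_{j+1}$, it adds the image of $(\mathrm{id}\otimes\phi)(\varpi)$ under the bracket, where $\varpi$ is viewed as a skew tensor.

Since $\varpi$ is nondegenerate, the tensors $(\mathrm{id}\otimes\phi)(\varpi)$ run over all the invariants of the completed tensor product of $C$ and $\mathfrak c_{j-1}$. The bracket
$$(E\oplus C)\otimes(\mathfrak c_{j-1}/\mathfrak c_j)\to\mathfrak c_j/\mathfrak c_{j+1}$$
is surjective. So moves (c) and (d) remove the invariant part of the error modulo $\hat{\mathfrak c}_{j+1}$, and moves (a) and (b) remove the rest. In the limit, $\rho^\sharp(T)=\Psi^\sharp$. $\square$

### 4.2. The relative completion of $\Gamma_{1,[n]}$

**Theorem 4.2.** *Let $\rho$ be a modular extension of $\Phi\in M(\mathbf k)$, and let $\rho^\sharp$ be as in Proposition 4.1. For every $n$, the pair $(\gamma_n,\rho^\sharp)$ defines a morphism*
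$$\gamma_n^\sharp:\Gamma_{1,[n]}\to\mathbf G_n^\sharp(\mathbf k)\rtimes S_n .$$
*It identifies $\mathbf G_n^\sharp\rtimes S_n$ with the completion of $\Gamma_{1,[n]}$ relative to $\mathrm{SL}_2\times S_n$.*

*Proof.* By (F3), $\gamma_n$ and $\rho^\sharp$ induce the same morphism to $\mathbf G_1$, so $\gamma_n^\sharp$ is well defined.

Let $\mathcal G_n$ be the relative completion, and let $\mathcal P\subset\mathcal G_n$ be the closure of the image of $\overline{\mathrm{PB}}_{1,n}$. This subgroup is normal and prounipotent, and the universal property gives $\mathcal G_n/\mathcal P=\mathcal G\times S_n$.

The Malcev completion of $\overline{\mathrm{PB}}_{1,n}$ maps onto $\mathcal P$, and by (F3) its composite map to $\exp(\hat{\bar{\mathfrak t}}_{1,n})$ is an isomorphism. So $\gamma_n^\sharp$ induces an isomorphism $\mathcal P\simeq\exp(\hat{\bar{\mathfrak t}}_{1,n})$. On the quotients it induces $\mathcal G\times S_n\to\mathbf G_1^\sharp\times S_n$, which is an isomorphism by Proposition 4.1. $\square$

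This applies to the KZB monodromy itself, and to the rational solution of Theorem 3.3.

### 4.3. The set of all solutions

**Proposition 4.3.** *Let $\Phi$ and $\rho^\sharp$ be as in Theorem 4.2.*

*(i) The map $f\mapsto f\circ\rho^\sharp$ is a bijection from the set of morphisms $f:\mathbf G_1^\sharp\to\mathbf G_1$ with $f(\Psi^\sharp)=\Psi$ and $\iota\circ f=\iota\circ\pi$ to the set of modular extensions of $\Phi$ over $\mathbf k$.*

*(ii) The solutions $\Theta^\sharp\in\mathbf G_1^\sharp(\mathbf k)$ of (2) and (3), with $\Psi^\sharp$ and $\iota\circ\pi$ in place of $\Psi$ and $\iota$, form a torsor under the group of automorphisms $h$ of $\mathbf G_1^\sharp$ such that $h(\Psi^\sharp)=\Psi^\sharp$ and $\iota\circ\pi\circ h=\iota\circ\pi$.*

*Proof.* Statement (i) is the universal property of $\mathcal G\simeq\mathbf G_1^\sharp$.

For (ii), it suffices to show that the morphism $\rho'$ given by any solution induces an isomorphism $\mathcal G\simeq\mathbf G_1^\sharp$. Let $z,z'$ be the $\hat C$-valued cocycles of $\rho^\sharp,\rho'$. Both vanish at $T$, and the components of $z$ form bases of the parabolic cohomology. So $z'$ is the sum of $\ell(z)$ and of the coboundary of some $v\in\hat C$, where $\ell\in\prod_m\operatorname{End}(H_m)$ and $[\Delta_0,v]=0$.

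Kill $E$, the brackets of length $\geq3$, and the non-invariant part of $\Lambda^2C$. The resulting quotient of $\mathbf G_1^\sharp$ is a central extension of $\hat C\rtimes\mathrm{SL}_2$ by $\prod_m\Lambda^2H_m$. By (R1), the morphisms $\rho'$ and $\ell\circ\rho^\sharp$ to this quotient are conjugate under $e^v$. Evaluating at $T$ gives $(\Lambda^2\ell)(\varpi)=\varpi$, so $\ell$ is invertible. We conclude by Lemma 1.2, (R3) and (R2). $\square$

**Remark 4.4.** A modular extension is never unique. The element $w:=[\delta_2,\delta_8]-3[\delta_4,\delta_6]$ is a nonzero highest weight vector of weight $10$ in $\mathfrak k$ ([Po]), and $\nu_5=1$. For $\mu\in\mathbf k$, let $f_\mu$ be the identity on $\mathfrak d$, take $c_{5,1}$ to $\mu w$, and kill the other generators $c_{m,a},c'_{m,a}$. Then $f_\mu(\varpi)=0$. By Proposition 4.3(i), the $f_\mu\circ\rho^\sharp$ are pairwise distinct modular extensions of $\Phi$.
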